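\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Linear equations with monomial coefficients]{On monochromatic solutions to linear equations with monomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which equations $a_1x_1M_1(z)+\cdots+a_sx_sM_s(z)=0$, where the $M_i$ are monomials in further variables, are partition regular. The answer is a local--global principle: Rado's condition must hold for a suitable value of a parameter in each completion of $\Q$, but it need not hold for any rational value. This settles the cases of $ax+by=cwz^n$ left open by Farhangi and Magner. For example, $16x+17y=wz^8$ is partition regular.
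\end{abstract}

\maketitle

\section{Introduction}

An equation is \emph{partition regular} if every finite colouring of $\N$ admits a solution with all variables the same colour. Rado \cite{Rad} proved that $a_1x_1+\cdots+a_sx_s=0$, with the $a_i$ non-zero integers, is partition regular exactly when some non-empty set of the coefficients sums to $0$.

Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{CGS} asked about $x+y=wz$, which Bergelson \cite{Ber10} and Hindman \cite{Hin} showed to be partition regular. Luperi Baglini \cite{Lup} extended this to a wide class of polynomials whose coefficients satisfy Rado's condition and in which each monomial has a variable of its own.

For such equations Rado's condition is not necessary. Farhangi and Magner \cite{FM} studied $ax+by=cw^mz^n$. They dealt completely with $m,n\geq 2$, and for $m=1$ they proved partition regularity when one of $a/c$, $b/c$ and $(a+b)/c$ is the $n$th power of a non-negative rational. They also proved the converse in many cases, by colouring according to a prime $p$ for which none of these numbers is an $n$th power in $\Q_p$. There need not be such a prime, and they left equations such as $16x+17y=wz^8$ undecided. We shall show that there are no other obstructions, and in much greater generality.

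\begin{theorem}\label{thm.main}
Suppose that $a_1,\dots,a_s$ are non-zero integers and $M_1,\dots,M_s$ are monic monomials in $z_1,\dots,z_k$ of degrees $d_1,\dots,d_s\geq 0$. For non-empty $I\subset[s]$ put $f_I(t):=\sum_{i\in I}a_it^{d_i}$. Then
\begin{equation}\label{eqn.main}
a_1x_1M_1(z)+\cdots+a_sx_sM_s(z)=0
\end{equation}
is partition regular if and only if
\begin{equation}\tag{L}
\textstyle\prod_If_I\text{ has a zero in }\R_{>0}\text{ and, for every prime }p,\text{ a zero in }\Q_p^*.
\end{equation}
When \textup{(L)} holds, the solution may be taken with all variables arbitrarily large.
\end{theorem}

If the $d_i$ are all equal then (L) is Rado's condition, and in general it is decidable by work of Ax \cite{Ax}. For the equation of Farhangi and Magner the theorem reads as follows.

\begin{corollary}
Suppose that $a,b,c$ are non-zero integers with $a+b\neq0$, and $n\in\N$. Then $ax+by=cwz^n$ is partition regular if and only if one of $a/c$, $b/c$, $(a+b)/c$ is positive and, for every prime $p$, one of them is an $n$th power in $\Q_p$.
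\end{corollary}

For odd $p$ one of $2$, $-2$ and $-1$ is a square in $\Q_p$, so $16$ is an eighth power there. Moreover $33\equiv1\pmod{32}$ is an eighth power in $\Q_2$. Hence $16x+17y=wz^8$ is partition regular, although none of $16$, $17$ and $33$ is a rational eighth power. The difficulty in the theorem is that the set $I$ may change with $p$, as it does here.

The necessity of (L) comes from colourings of a familiar kind (compare \cite{Rad,DL,BLM,FM}). Let $(\mathbb{K},\pi)$ be $(\Q_p^*,p)$ or $(\R_{>0},\frac12)$, with its usual absolute value, and suppose that no $f_I$ vanishes on $\mathbb{K}$. Put $\Delta:=(\max_id_i)!$, let $R$ be large, and let $L\in\N$ be larger still. Since $\mathbb{K}/\pi^{L\Delta\Z}$ is compact, there is a finite colouring in which the ratio of any two numbers of the same colour has the form $\pi^{L\Delta n}(1+\sigma)$ with $n\in\Z$ and $|\sigma|\leq1/L$. Given a monochromatic solution, divide \eqref{eqn.main} by $t:=x_1$. The terms become
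\[
T_i=a_it^{d_i}\pi^{L\Delta n_i}(1+O(1/L))\quad\text{with }n_i\in\Z.
\]
Suppose first that $R^{-1}\leq|T_i/T_j|\leq R$ for some $i,j$ with $d_i\neq d_j$. Then some $t'\in t\pi^{L\Z}$ lies in a compact subset of $\mathbb{K}$ independent of $L$, and $T_l=a_l(t')^{d_l}\pi^{Ln_l'}(1+O(1/L))$ for all $l$, with $n_l'\in\Z$. If $I$ is the set where $n_l'$ is least then $|f_I(t')|=O_R(1/L)$, which is impossible. If there are no such $i,j$, let $T_j$ be the largest term and $I:=\{i:d_i=d_j,\ n_i=n_j\}$. Then $|f_I(1)|=O(1/R+1/L)$, which is also impossible.

For sufficiency we use the idea of Sanders' work \cite{San} on Bergelson's equation $x-y=z^2$ \cite{Ber96}. Sanders intersects translates of the colour classes seen so far, shows that many $z$ work for the intersection, and concludes that these $z$ must supply a new colour. Our equation is invariant under dilation of the $x_i$, so we intersect dilates instead. Multiplicatively syndetic sets play a related role in the work of Chow, Lindqvist and Prendiville \cite{CLP}. The main new ingredient is the replacement for the Furstenberg--S\'ark\"ozy theorem, in which the local zeros in (L) are glued together at a prime value of the parameter.

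Finally, our argument uses compactness and the Hales--Jewett theorem, and unlike \cite{San} it gives no reasonable bounds. It would be interesting to have some, even for $16x+17y=wz^8$.

\subsection*{Notation}
We write $[n]:=\{1,\dots,n\}$ and $\lambda\cdot S:=\{\lambda x:x\in S\}$. A \emph{line} in $[s]^n$ is a sequence of words $\omega^{(1)},\dots,\omega^{(s)}$ which agree outside a non-empty set $B\subset[n]$ of \emph{wildcards}, with $\omega^{(i)}$ equal to $i$ on $B$. The Hales--Jewett theorem \cite{HJ} says that if $n$ is large in terms of $r$ and $s$ then every $r$-colouring of $[s]^n$ has a monochromatic line.

\section{The argument}

A set in $\Q_{>0}$ is \emph{thick} if it contains a dilate of every finite subset of $\Q_{>0}$, \emph{syndetic} if it meets every thick set, and \emph{piecewise syndetic} if some finite union of its dilates is thick. We use two standard facts (see \cite[\S4.4]{HS}): the intersection of a syndetic set and a thick set is piecewise syndetic, and any finite cover of a piecewise syndetic set has a piecewise syndetic member. For $S\subset\Q_{>0}$ put
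\[
Z(S):=\Big\{z\in\Q_{>0}:\sum_ia_iz^{d_i}x_i=0\text{ for some }x_1,\dots,x_s\in S\Big\}.
\]
This increases with $S$ and is unchanged when $S$ is dilated. We shall iterate the next result, whose proof occupies \S\ref{sec.free}.

\begin{corollary}\label{cor.syn}
Suppose that \textup{(L)} holds and $S\subset\Q_{>0}$ is piecewise syndetic. Then $Z(S)$ is syndetic.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm.main}]
It remains to prove sufficiency. Fix $X$ and let $\mathcal{C}$ be a finite cover of the thick set $S_0:=\{n\in\N:n>X\}$. Setting $z_1=\cdots=z_k$, it is enough to find $C\in\mathcal{C}$ meeting $Z(C)$. Suppose that there is none.

We construct sets $J_i\subset\mathcal{C}$ of size $i$, and rationals $\lambda_C$, such that
\[
S_i:=S_0\cap\bigcap_{C\in J_i}\lambda_C\cdot C
\]
is piecewise syndetic, beginning with $J_0=\emptyset$. At stage $i$ there is a finite $F$ such that $T:=\bigcup_{f\in F}f\cdot S_i$ is thick. By dilating $F$ we may assume $F\subset\N$, so that $T\subset S_0$. By Corollary \ref{cor.syn} the set $Z(S_i)\cap T$ is piecewise syndetic.

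For $C\in J_i$ we have $Z(S_i)\subset Z(\lambda_C\cdot C)=Z(C)$, and this is disjoint from $C$. Hence $Z(S_i)\cap T$ is covered by the sets $C\cap(f\cdot S_i)$ with $C\in\mathcal{C}\setminus J_i$ and $f\in F$. One of these is piecewise syndetic, and for that one we put $J_{i+1}:=J_i\cup\{C\}$ and $\lambda_C:=f^{-1}$. The construction never stops, which contradicts the finiteness of $\mathcal{C}$.
\end{proof}

\section{Solutions with an uncoloured parameter}\label{sec.free}

We have to establish the following.

\begin{corollary*}[Corollary \ref{cor.syn}]
Suppose that \textup{(L)} holds and $S\subset\Q_{>0}$ is piecewise syndetic. Then $Z(S)$ is syndetic.
\end{corollary*}

It comes from a version of the theorem in which nothing is asked of the colour of the parameter.

\begin{proposition}\label{prop.free}
Suppose that \textup{(L)} holds. Then for any $r$-colouring of $\Q_{>0}$ there are $u_1,\dots,u_s$ of the same colour and $t\in\Q_{>0}$ with $\sum_ia_it^{d_i}u_i=0$.
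\end{proposition}

\begin{proof}[Proof of Corollary \ref{cor.syn}]
There is a finite $F$, a thick set $T$, and a map $\chi:T\to F$ with $\chi(x)x\in S$ for all $x\in T$. By Proposition \ref{prop.free} and compactness there are finite $U,V\subset\Q_{>0}$ such that every $|F|$-colouring of $U$ has a monochromatic solution with $t\in V$. Let $n$ be the Hales--Jewett number for $s$ letters and $|F|^{|U|}$ colours.

Let $T'$ be any thick set. Choose $\zeta_1,\dots,\zeta_n$ in turn so that $\zeta_B\cdot V\subset T'$ for all non-empty $B\subset[n]$, where $\zeta_B:=\prod_{j\in B}\zeta_j$. Then choose $\lambda$ so that $\lambda u\prod_j\zeta_j^{-d_{\omega_j}}\in T$ for all $u\in U$ and $\omega\in[s]^n$. Colour $\omega$ by the values of $\chi$ at these $|U|$ points. A monochromatic line gives $\lambda'$ and $B$ such that $\chi'(u):=\chi(\lambda'u\zeta_B^{-d_i})$ does not depend on $i$ for any $u\in U$.

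Take $u_1,\dots,u_s\in U$ with a common value $f$ of $\chi'$, and $t\in V$, such that $\sum_ia_it^{d_i}u_i=0$. The numbers $x_i:=f\lambda'u_i\zeta_B^{-d_i}$ lie in $S$, and they show that $\zeta_Bt\in Z(S)\cap T'$.
\end{proof}

Before proving the proposition we make some reductions. If some $f_I$ has a zero $t\in\Q_{>0}$ then we are done by Rado's theorem, so assume that none does. Then any $f_I$ with a non-zero root in some completion involves two different exponents. Also $s\geq3$, since a positive rational which is an $n$th power in every $\Q_p$ is an $n$th power in $\Q$.

For all but finitely many $p$, every zero of $\prod_If_I$ in $\Q_p^*$ is a unit. After multiplying $t$ by a positive rational and clearing denominators, we may therefore assume that $\prod_If_I$ has a zero in $\Z_p^*$ for every $p$. We may also add an integer to all the $d_i$, and replace $t$ by $1/t$. Since $s\geq3$ and the $d_i$ are not all equal, this lets us arrange that
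\[
d_1\leq d_2=0\leq d_3\leq\cdots\leq d_s\quad\text{and}\quad d_s>0.
\]
Put $d:=-d_1$ and $E:=d+d_s$. Write $\Q_\infty:=\R$, $\mathbb{U}_\infty:=\R_{>0}$ and $\mathbb{U}_p:=\Z_p^*$.

Our first lemma turns a zero of some $f_I$ into a family of simple zeros suited to the Hales--Jewett theorem.

\begin{lemma}\label{lem.loc}
Suppose that $v$ is a prime or $\infty$, and $n\in\N$. Then there are $\gamma_{v,j,i}\in\Q_v^*$ for $j\in[n]$ and $i\in[s]$, positive if $v=\infty$, such that for each non-empty $B\subset[n]$ the function
\[
\Phi_{v,B}(t):=\sum_{i=1}^sa_i\Big(\prod_{j\in B}\gamma_{v,j,i}\Big)t^{d_i}
\]
has a simple zero $\tau_{v,B}\in\mathbb{U}_v$.
\end{lemma}

\begin{proof}
Take $I$ and $t_v\in\mathbb{U}_v$ with $f_I(t_v)=0$, and $i',i''\in I$ with $d_{i'}\neq d_{i''}$. Let $O$ be the set of $\gamma\in(\Q_v^*)^I$, positive if $v=\infty$, for which $\sum_{i\in I}a_i\gamma_it^{d_i}$ has a simple zero in $\mathbb{U}_v$. Simple zeros persist under small perturbations, so $O$ is open. For all but at most one $\sigma$, the point $t_v$ is a simple zero of
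\[
f_I(t)+\sigma\big((t/t_v)^{d_{i'}}-(t/t_v)^{d_{i''}}\big),
\]
so $(1,\dots,1)$ is in the closure of $O$. We can therefore choose $n$ elements of $O$ in turn, each so near $(1,\dots,1)$ that all non-empty products of distinct ones lie in $O$. These give the $\gamma_{v,j,i}$ for $i\in I$. For $i\notin I$ take $\gamma_{v,j,i}$ so small that the simple zeros persist.
\end{proof}

The second lemma is Fourier analytic. Put $\T:=\R/\Z$, write $\|\theta\|$ for the distance from $\theta$ to $0$ in $\T$, and for finitely supported $\phi$ on $\Z$ put $\wh\phi(\theta):=\sum_y\phi(y)\exp(-2\pi i\theta y)$. Write $\mu_A$ for the uniform probability measure on $A$. Define the constants
\begin{gather*}
C_0:=8rs4^E\max_i|a_i|,\qquad\epsilon:=(12C_0)^{-2},\qquad D_0:=\lceil6r/\epsilon\rceil,\\
\eta:=1/D_0,\qquad\kappa:=\eta^2/24r.
\end{gather*}

Suppose that $H\in\N$, that $A\subset\{-H,\dots,H\}$ has density $\alpha\geq1/2r$, and that $P\in[3H,4H]$ is an integer. Put
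\begin{gather*}
\phi_A:=(1_A-\alpha1_{\{-H,\dots,H\}})/|A|,\qquad G:=P^{-1}\Z/\Z,\\
\Theta:=\{\theta\in G:|\wh{\phi_A}(\theta)|>\eta\}.
\end{gather*}
By Parseval's theorem $\sum_{\theta\in G}|\wh{\phi_A}(\theta)|^2\leq P/|A|\leq4r$, so $|\Theta|\leq4r/\eta^2$. We call a divisor $Q$ of $P$ \emph{good} for $(A,P)$ if
\[
\sum_{\theta\in\Gamma\setminus\Theta}|\wh{\phi_A}(\theta)|^2\leq\epsilon\quad\text{for every coset }\Gamma\text{ of }Q^{-1}\Z/\Z\text{ in }G.
\]
Divisors of good numbers are good.

\begin{lemma}\label{lem.count}
With this notation the following hold.
\begin{enumerate}
\item Among any $D_0$ pairwise coprime divisors of $P$, at least one is good.
\item Suppose that $b\in\Z$ has $|b|\leq H/2$. For each $i\neq2$, suppose that $c_i\in\N$ and that $A_i$ is a set of at least $H/C_0c_i$ integers in $[0,H/2s|a_i|c_i]$. Suppose further that $c_1$ and $c_s$ are coprime, that $c_1c_s$ is good, and that
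\begin{equation}\label{eqn.small}
|\wh{\mu_{A_s}}(a_sc_s\theta)|\leq\kappa\quad\text{for all }\theta\in\Theta.
\end{equation}
Then $b+y_2+\sum_{i\neq2}a_ic_iy_i=0$ for some $y_2\in A$ and $y_i\in A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two cosets of subgroups of coprime orders share at most one point. If (1) failed then inclusion--exclusion would give $4r\geq D_0\epsilon-D_0^2\eta^2\geq6r-1$, which is false.

For (2), pick the $y_i\in A_i$ uniformly and independently, and put $y:=-b-\sum_{i\neq2}a_ic_iy_i$. Then $|y|\leq H$, so
\[
\mathbb{P}(y\in A)/|A|=(2H+1)^{-1}+\mathbb{E}\phi_A(y).
\]
Write $F_i(\theta):=|\wh{\mu_{A_i}}(a_ic_i\theta)|$. By Fourier inversion modulo $P$, and since $P\geq2H+1$, it suffices to show that $\sum_G|\wh{\phi_A}|F_1F_s<1$. By \eqref{eqn.small} the set $\Theta$ contributes at most $2\kappa|\Theta|\leq1/3$.

The function $F_i$ is invariant under $c_i^{-1}\Z/\Z$. As $c_1$ and $c_s$ are coprime, on each coset $\Gamma$ of $(c_1c_s)^{-1}\Z/\Z$ we have
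\[
\sum_\Gamma F_1^2F_s^2=\frac1{c_1c_s}\sum_\Gamma F_1^2\sum_\Gamma F_s^2.
\]
Moreover $\sum_GF_i^2=P/|A_i|\leq4C_0c_i$ by Parseval's theorem. Applying the Cauchy--Schwarz inequality within each coset, and then across the cosets, we get
\[
\sum_{G\setminus\Theta}|\wh{\phi_A}|F_1F_s\leq\Big(\frac\epsilon{c_1c_s}\Big)^{1/2}\Big(\sum_GF_1^2\Big)^{1/2}\Big(\sum_GF_s^2\Big)^{1/2}\leq4C_0\sqrt\epsilon=\frac13.\qedhere
\]
\end{proof}

We shall also use the prime number theorem in a fixed progression, and the following two results from \cite{MV}. The large sieve says that if $A'$ lies in an interval of $H'$ integers and $\xi_1,\xi_2,\dots\in\T$ are $1/H'$-separated, then $\sum_j|\wh{\mu_{A'}}(\xi_j)|^2\leq2H'/|A'|$. The Brun--Titchmarsh inequality says that an interval of length $y>h$ contains at most $2y/(\varphi(h)\log(y/h))$ primes from any reduced residue class modulo $h$.

In the proof below $t$ will be a prime $\ell$. The equation then forces $u_1$ to carry an extra factor $\ell^d$, and we have to do this without changing its colour. That is the purpose of the numbers $q_j$.

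\begin{proof}[Proof of Proposition \ref{prop.free}]
\emph{Step 1: parameters.} Let $n$ be the Hales--Jewett number for $s$ letters and $r$ colours, and put
\[
R:=r^{s^n},\qquad D_1:=2R^2s^nD_0,\qquad D:=RD_1,\qquad\delta:=\eta^2\kappa^2/16r^2.
\]
Take $p_0>\max_i|a_i|$ with $10Dd_s/p_0<\delta$, and let $W$ be the product of the primes $p\leq p_0$. Apply Lemma \ref{lem.loc} at these primes and at $\infty$.

From now on, implied constants may depend on everything chosen so far, but on nothing chosen later. We choose in turn a large power $m_0$ of $W$, a large integer $K$, and a large integer $N$, each sufficiently large in terms of all that precedes it. Put $j_0:=\lceil8\eta^{-1}\log2r\rceil$ and call the numbers $m_0^{2\cdot5^j}$ with $0\leq j\leq j_0$ \emph{levels}.

\emph{Step 2: the primes.} For $\nu\in[n]$ and a level $m$, a \emph{$(\nu,m)$-cell} is the set of primes lying in a given reduced residue class modulo $m^2$ and in a given interval
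\[
[jK^\nu/m^2,(j+1)K^\nu/m^2)\quad\text{with }1\leq j\leq m^3.
\]
The number of cells is independent of $K$, and each has $(1+o(1))K^\nu/(m^2\varphi(m^2)\log K^\nu)$ elements as $K\to\infty$. Let $\mathcal{P}$ be their union. By assigning primes at random, we can partition $\mathcal{P}$ into $D$ parts $\mathcal{P}_{j,c}$, where $j\in[R]$ and $c\in\Z/D_1\Z$, so that each part contains at least a proportion $1/2D$ of each cell.

Suppose that $\mathcal{L}$ is the intersection of a part with a $(\nu,m)$-cell. We claim that less than a proportion $\delta$ of $\mathcal{L}$ lies in any of the following:
\begin{enumerate}
\item[(a)] a union of $d_s$ residue classes modulo a prime $p>p_0$;
\item[(b)] a residue class modulo $m^2p^{v_p(m)-v_p(a_sd_s)}$, where $p\leq p_0$;
\item[(c)] an interval of length $K^\nu/m^{5/2}$.
\end{enumerate}
Indeed, a class modulo $p>p_0$ contains at most a proportion $5/p_0$ of the cell. This follows from the Brun--Titchmarsh inequality if $p\leq\sqrt K$, and by counting all the integers in the class otherwise. That gives (a). In (b) and (c) the same inequality bounds the proportion of the cell by a quantity tending to $0$ as $m_0\to\infty$.

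\emph{Step 3: the progressions.} For $\omega\in[s]^n$ put
\[
g_v(\omega):=\prod_{j=1}^n\gamma_{v,j,\omega_j}\qquad\text{and}\qquad N(\omega):=NK^{-\sum_jd_{\omega_j}}.
\]
For a divisor $q$ of $\prod_{\ell\in\mathcal{P}}\ell^d$, let $X(q,\omega)$ be the set of $u\in q\Z[1/W]$ such that
\[
u\in g_p(\omega)+m_0\Z_p\text{ for all }p\leq p_0,\qquad\text{and}\qquad|u/N(\omega)-g_\infty(\omega)|\leq1/m_0.
\]
By the Chinese remainder theorem this is an arithmetic progression of positive rationals, with common difference $qm_0$ and about $2N(\omega)/qm_0^2$ terms. Let $\chi(q,\omega)$ be its most frequent colour.

We pass to a subprogression on which this colour is suitably uniform, by the density increment method of Roth \cite{Rot}. Specifically, we find a level $m$ and a progression
\[
\{u^0+qmy:|y|\leq H\}\subset X(q,\omega),\qquad H:=\lfloor N(\omega)/qm^2\rfloor,
\]
such that the set $A$ of $y$ giving the colour $\chi(q,\omega)$ has density at least $1/2r$, and
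\begin{equation}\label{eqn.unif}
|\wh{\phi_A}(a/m^3+\beta)|\leq\eta\quad\text{whenever }a\in\Z\text{ and }|\beta|\leq m^3/H.
\end{equation}
All but a proportion $O(1/m_0)$ of $X(q,\omega)$ can be partitioned into such progressions of level $m_0^2$, so one of them has density at least $1/2r$.

Suppose that \eqref{eqn.unif} fails at some $\theta=a/m^3+\beta$. Partition all but a proportion $O(m^{-4})$ of the current progression into progressions of level $m^5$. In terms of $y$ these have common difference $m^4$ and diameter $O(H/m^4)$, so $\theta y$ varies by $O(1/m)$ on each. Since $\phi_A$ has sum $0$ and $\ell_1$-norm at most $2$, the density on one of them is larger by a factor of at least $1+\eta/4$. This can happen at most $j_0$ times, and \eqref{eqn.unif} follows.

For each $(q,\omega)$ fix such $m$, $u^0$, $H$ and $A$. Also fix a multiple $P\in[3H,4H]$ of $\prod_{\ell\in\mathcal{P}}\ell^E$.

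\emph{Step 4: the colour.} Pick $\sigma_1,\dots,\sigma_R\in\Z/D_1\Z$ uniformly and independently. Let $\Lambda_j$ be the product of the primes in $\mathcal{P}_{j,\sigma_j}$, and put $q_j:=(\Lambda_1\cdots\Lambda_j)^d$ and $q_0:=1$.

Suppose that $0\leq j<j'\leq R$ and $\omega\in[s]^n$. The pair $(A,P)$ attached to $(q_j,\omega)$ depends only on $\sigma_1,\dots,\sigma_j$. Adding a common element of $\Z/D_1\Z$ to $\sigma_{j+1},\dots,\sigma_{j'}$ produces $D_1$ pairwise coprime values of $(\Lambda_{j+1}\cdots\Lambda_{j'})^E$. By Lemma \ref{lem.count}(1), this number therefore fails to be good for $(A,P)$ with probability at most $D_0/D_1$. By the union bound we may fix the $\sigma_j$ so that it is good for all $j$, $j'$ and $\omega$.

There are only $R$ functions from $[s]^n$ to the set of colours, so there are $j<j'$ with $\chi(q_j,\cdot)=\chi(q_{j'},\cdot)$. Put $q:=q_j$ and $\Lambda:=\Lambda_{j+1}\cdots\Lambda_{j'}$, so that $q_{j'}=q\Lambda^d$. Let $\omega^{(1)},\dots,\omega^{(s)}$ be a line on which $\chi(q,\cdot)$ is constant, let $B$ be its set of wildcards, and put $\nu:=|B|$. Then one colour $C$ is the most frequent in each of
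\[
X_1:=X(q\Lambda^d,\omega^{(1)})\qquad\text{and}\qquad X_i:=X(q,\omega^{(i)})\quad(2\leq i\leq s).
\]
Put $N_*:=N(\omega^{(2)})$, so that $N(\omega^{(i)})=N_*K^{-\nu d_i}$. Let $m$, $u_2^0$, $H$, $A$ and $P$ be the data attached to $(q,\omega^{(2)})$.

\emph{Step 5: the equation.} Put $\tau:=K^\nu\tau_{\infty,B}$, $\bar c_1:=(2\Lambda/\tau)^d$, and $\bar c_i:=(2\tau)^{d_i}$ for $i\geq3$. For $i\neq2$ put $H_i:=\lfloor H/2s|a_i|\bar c_i\rfloor$, and consider progressions
\[
u_1=u_1^0+a_2qm\Lambda^dy_1,\qquad u_i=u_i^0+a_2qmy_i\quad(i\geq3),\qquad0\leq y_i<H_i.
\]
The $i$th of these has diameter $O(N_*K^{-\nu d_i}/m)$, and $m\geq m_0^2$, so all but a proportion $O(1/m_0)$ of $X_i$ can be partitioned into them. We can therefore choose $u_i^0$ so that the progression lies in $X_i$ and the set $A_i$ of $y_i$ for which $u_i$ has colour $C$ has $|A_i|\geq H_i/2r$.

Put $\Phi(t):=\sum_ia_iu_i^0t^{d_i}$. For $p\leq p_0$, a fixed multiple of $\Phi$ has coefficients which tend $p$-adically to those of $\Phi_{p,B}$ as $m_0\to\infty$. In the same way, a fixed multiple of $\Phi(K^\nu t)/N_*$ has coefficients within $O(1/m_0)$ of those of $\Phi_{\infty,B}$. The zeros in Lemma \ref{lem.loc} are simple, so $\Phi$ has zeros $\tau_p\in\Z_p^*$ and $\tau_\infty\in[2\tau/3,3\tau/2]$. Moreover
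\begin{equation}\label{eqn.lip}
\begin{aligned}
|\Phi(t)|_p&=O(|t-\tau_p|_p)&&\text{for }t\in\Z_p^*,\\
|\Phi(t)|&=O(N_*K^{-\nu}|t-\tau_\infty|)&&\text{for }t\in[\tau/2,2\tau].
\end{aligned}
\end{equation}
Consider the $(\nu,m)$-cell whose interval contains $\tau_\infty$ and whose residue class is congruent to $\tau_p$ modulo $m^2\Z_p$ for every $p\leq p_0$. Let $\mathcal{L}$ be its intersection with $\mathcal{P}_{j+1,\sigma_{j+1}}$. Every $\ell\in\mathcal{L}$ divides $\Lambda$ and lies in $[\tau/2,2\tau]$.

For $\ell\in\mathcal{L}$ put $c_1:=(\Lambda/\ell)^d$, $c_i:=\ell^{d_i}$ for $i\geq3$, and $b:=\Phi(\ell)/a_2qm$. With $u_2=u_2^0+qmy_2$ we have
\begin{equation}\label{eqn.id}
\sum_ia_i\ell^{d_i}u_i=a_2qm\Big(b+y_2+\sum_{i\neq2}a_ic_iy_i\Big).
\end{equation}
We check the hypotheses of Lemma \ref{lem.count}(2). Since $u_1^0\in q\Lambda^d\Z[1/W]$, and all the prime factors of $a_2m$ divide $W$, we have $b\in\Z[1/W]$. By \eqref{eqn.lip} we have $|b|_p=O(|m|_p)\leq1$ for $p\leq p_0$, so $b\in\Z$. The same estimates give $|b|=O(N_*/qm^3)\leq H/2$. Next, $c_i\leq\bar c_i\leq4^Ec_i$, so the sets $A_i$ have the required size and position. As $\Lambda$ is square-free, $c_1$ and $c_s$ are coprime. Their product divides $\Lambda^E$, and so is good.

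Thus if some $\ell\in\mathcal{L}$ satisfies \eqref{eqn.small}, then Lemma \ref{lem.count}(2) and \eqref{eqn.id} give a solution of colour $C$ with $t=\ell$.

\emph{Step 6: the choice of $\ell$.} Suppose that no $\ell\in\mathcal{L}$ satisfies \eqref{eqn.small}. By the large sieve, the set where $|\wh{\mu_{A_s}}|>\kappa$ is covered by at most $4r/\kappa^2$ arcs of radius $1/H_s$. Since $|\Theta|\leq4r/\eta^2$, there is a $\theta\in\Theta$ and a set $\mathcal{L}'\subset\mathcal{L}$ with $|\mathcal{L}'|\geq\delta|\mathcal{L}|$ such that
\[
\|a_s(\ell^{d_s}-{\ell'}^{d_s})\theta\|\leq2/H_s\quad\text{for all }\ell,\ell'\in\mathcal{L}'.
\]
By (c) some pair has $|\ell-\ell'|>K^\nu/m^{5/2}$, and for this pair $\Delta:=|a_s(\ell^{d_s}-{\ell'}^{d_s})|$ satisfies $\Delta\gg K^{\nu d_s}/m^{5/2}$. Hence $\theta=a/h+\beta$, where $(a,h)=1$, $h$ divides $\Delta$, and
\[
|\beta|\leq2/\Delta H_s=O(m^{5/2}/H)\leq m^3/H.
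\]
If $\Delta'$ arises in the same way from any other pair in $\mathcal{L}'$, then $\|\Delta'a/h\|\leq2(1+\Delta')/H_s<1/h$, because $N$ is large in terms of $K$. So $h$ divides $\Delta'$, and $a_s\ell^{d_s}$ is constant modulo $h$ on $\mathcal{L}'$.

By (a), no prime $p>p_0$ divides $h$. For $p\leq p_0$ the elements of $\mathcal{L}$ are $p$-adic units which agree modulo $p^2$, so
\[
v_p\big(a_s(\ell^{d_s}-{\ell'}^{d_s})\big)=v_p(\ell-\ell')+v_p(a_sd_s).
\]
By (b) it follows that $v_p(h)\leq3v_p(m)$. Thus $h$ divides $m^3$, and \eqref{eqn.unif} contradicts $\theta\in\Theta$.
\end{proof}

\end{document}
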